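\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[top=2cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newcommand{\UIHPT}{\textup{\textsf{UIHPT}}}
\newcommand{\IIC}{\textup{\textsf{IIC}}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Piic}{\Pb_{\IIC}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\db}{\mathbf{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\up}{\mathsf{u}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\muw}{\mu_{\circ}}
\newcommand{\mub}{\mu_{\bullet}}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
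\newtheorem{Def}{Definition}
\newtheorem{Rk}{Remark}

\title{\textsc{The Half-Planar Incipient Infinite Cluster as a Stack of Independent Layers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Richier's theorem on the existence and structure of the Incipient Infinite Cluster ($\IIC$) for site percolation on the Uniform Infinite Half-Planar Triangulation ($\UIHPT$). We cut the map into finite layers at the pivotal vertices of the cluster. The unconditioned probabilities of these layers sum to one at criticality, and this forces the conditioned map to converge to a stack of independent layers. The argument also covers conditioning on large volume or large perimeter.
\end{abstract}

\section{Introduction}

The aim of this paper is to give a short proof of a theorem of Richier~\cite{R}, which describes the (type 2) $\UIHPT$ when a critical percolation cluster is forced to be infinite. The $\UIHPT$ was constructed by Angel~\cite{A} as a half-plane version of the local limit of Angel \& Schramm~\cite{AS}. Its faces can be revealed one at a time by a \emph{peeling process} with independent steps. Peeling gives the site percolation threshold $p_c=1/2$~\cite{A} and several critical exponents~\cite{AC}. In the full plane, Curien \& Kortchemski~\cite{CK} described the boundary of a large critical cluster as a \emph{looptree}.

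Let $\Pb_p$ be the law of the percolated $\UIHPT$ in which the origin is the only open boundary vertex. Let $\C$ be the cluster of the origin and $h(\C)$ its height, defined below. In the spirit of Kesten~\cite{K}, Richier proved that $\Pb_p(\cdot\mid|\C|=\infty)$ as $p\downarrow p_c$, and $\Pb_{p_c}(\cdot\mid h(\C)\geq n)$ as $n\to\infty$, have a common local limit $\Piic$. He identified it as three independent looptrees, filled with Boltzmann triangulations and glued along two \emph{necklaces}~\cite{BBG}. His proof, the only one we know of, computes the law of a two-stage exploration under each conditioning. It relies on the theory of random walks conditioned to stay nonnegative~\cite{BD,T}, on the convergence of renewal functions, and on total variation estimates between truncated maps.

\medskip

We do not compute the law of any conditioned exploration. We define a countable set of finite pieces of map, called \emph{layers}, such that removing a layer restores the initial boundary condition. Write $\tb*\m$ for the map made of a layer $\tb$ with the map $\m$ on top of it. By the spatial Markov property, $\Pb_p(\tb*A)=w_p(\tb)\Pb_p(A)$ for every event $A$, with an explicit weight $w_p(\tb)$. Both conditioning events satisfy $\tb*A\subset A$, so that
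\[\Pb_p(\tb*A\mid A)=w_p(\tb).\]
Two different layers cannot both occur when $\C$ is very large, and the weights $w_{p_c}(\tb)$ sum to one. Hence no mass is left for anything else, and the limit is a stack of i.i.d.\ layers. Richier's decomposition is then read off from the weights.

\smallskip

Several ideas are borrowed. Using monotonicity to get a lower bound of total mass one is the method of He~\cite[Theorem 2.1]{H} for Galton--Watson trees, and the events $\tb*A$ resemble the grafting events of Abraham \& Delmas~\cite{AD}. Cutting a cluster at its pivotal vertices is a standard device in percolation. The coding of Section~\ref{sec:coding} is that of~\cite[Section 3]{R}, written with words. We obtain its law by multiplying weights, as Archer \& Croydon~\cite[Section 2.5]{ArC} do for finite trees, and we cut paths at last visits, as in Tanaka's construction~\cite{T}. No result of these papers is used in the proofs. Our inputs are the properties of the $\UIHPT$ recalled in Section~\ref{sec:maps} and the extinction of critical Galton--Watson trees.

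\section{Definitions and results}

\subsection{Random planar maps and percolation}\label{sec:maps}

\noindent\textbf{Maps.} Maps are planar, rooted and locally finite, and their vertices are coloured black (open) or white (closed). Multiple edges are allowed and self-loops are not. A \emph{triangulation of the half-plane} is a one-ended map whose root face is bounded by a bi-infinite simple path, all other faces being triangles. This path is identified with $\Z$, the root edge is $(0,1)$, and $0$ is the origin. We write $\B_R$ for the coloured ball of radius $R$ around the origin. It takes countably many values, and weak convergence for the local topology is convergence in law of $\B_R$ for every $R$.

A \emph{disc} of perimeter $m\geq2$ is a finite triangulation of the $m$-gon, rooted on its boundary, with a colouring of its inner vertices. A single edge counts as a disc of perimeter $2$. The \emph{Boltzmann law} $\W^p_m$ gives mass $Z_m^{-1}(2/27)^{i+j}p^i(1-p)^j$ to each such disc with $i$ black and $j$ white inner vertices, where $Z_m$ is a normalizing constant. We set $\W_m:=\W_m^{1/2}$.

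\medskip

\noindent\textbf{The spatial Markov property.} We use the following facts from~\cite[Section 2]{A} and~\cite[Section 2.3]{AC}. The law of the $\UIHPT$ is invariant under shifting the root along the boundary. Reveal the triangle on a given boundary edge. With probability $2/3$, its third vertex is an inner vertex. For each $k\geq1$ and each of the two sides, with probability $q_k=9^{-k}Z_{k+1}$ it is the boundary vertex $k$ edges away on that side. In that case the triangle encloses a Boltzmann triangulation of the $(k+1)$-gon, which we reveal too. Given what has been revealed, the remaining infinite part, called the \emph{unexplored map}, is a $\UIHPT$. Moreover,
\begin{equation}\label{eq:q}
\sum_{k\geq1}q_k=\frac16\qquad\text{and}\qquad\sum_{k\geq1}kq_k=\frac13.
\end{equation}
A vertex that no longer belongs to the unexplored map is \emph{swallowed}. All the edges at a swallowed vertex have been revealed.

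\medskip

\noindent\textbf{Percolation.} A \emph{configuration} is a coloured triangulation of the half-plane whose only black boundary vertex is the origin (the ``White-Black-White'' condition). For $p\in(0,1)$, let $\Pb_p$ be the law of the configuration obtained from the $\UIHPT$ by colouring inner vertices independently, black with probability $p$. The black cluster of the origin is $\C$, and $|\C|$ is its number of vertices. The event $\{|\C|=\infty\}$ has positive probability for $p>p_c=1/2$~\cite{A,AC}. The \emph{hull} of a cluster is the submap induced by the cluster and the finite components of its complement.

\medskip

\noindent\textbf{Peeling along an interface.} Following~\cite{A}, we peel a boundary edge of the unexplored map whose endpoints have different colours. The black and white \emph{frontiers} are the two maximal monochromatic boundary paths that end at these endpoints. A step is \emph{fatal} if the third vertex of the triangle is a boundary vertex lying on neither frontier.

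The \emph{colour} of a non-fatal step is the colour of the third vertex. The triangle then has one monochromatic edge, its \emph{base}, and one new bichromatic edge, which is the next edge to be peeled. The step also has a \emph{letter}, and acts on the frontier of its own colour as follows.
\begin{itemize}
\item If the third vertex is inner, the letter is the symbol $\up$. The base is appended to the frontier.
\item Otherwise the letter is the enclosed disc $\db$, rooted at the base. If $\db$ has perimeter $k+1$, the last $k$ edges of the frontier are removed. With the base they form a loop, which is filled with $\db$.
\end{itemize}
We identify a step with the pair (colour, letter). Given the past, the probability of a prescribed non-fatal step is
\[w_p(\text{black},\up)=\frac{2p}3,\qquad w_p(\text{white},\up)=\frac{2(1-p)}3,\qquad w_p(c,\db)=q_k\W^p_{k+1}(\db).\]

In a configuration there are two bichromatic boundary edges. Starting from them gives the \emph{left peeling} and the \emph{right peeling}. As in~\cite[Section 5.1]{R}, the \emph{height} $h(\C)$ is the supremum of the number of edges of the black frontier during the left peeling, run until its first fatal step, if any. This frontier lies in $\C$, so $|\C|\geq h(\C)$.

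\subsection{Random trees and looptrees}

\noindent\textbf{Trees.} Define two probability measures by
\[\muw(k):=\frac23\left(\frac13\right)^k\quad(k\geq0)\qquad\text{and}\qquad\mub(k):=6q_k\quad(k\geq1).\]
By~\eqref{eq:q} their means are $1/2$ and $2$. Let $\GW$ be the law of the Galton--Watson tree in which vertices of even and odd generations have offspring laws $\muw$ and $\mub$ respectively. It is critical, hence a.s.\ finite.

Kesten's tree, with law $\GW^{(\infty)}$, has an infinite spine starting at the root. Even and odd spine vertices have the size-biased offspring laws $2k\muw(k)$ and $k\mub(k)/2$, and the spine continues through a uniformly chosen child. Other vertices reproduce as under $\GW$, and all choices are independent. Deleting everything to the left of the spine, except the children of odd spine vertices, gives the law $\GW^{(\infty,l)}$. The law $\GW^{(\infty,r)}$ is defined symmetrically.

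\medskip

\noindent\textbf{Filled looptrees.} Take a plane tree with no odd leaf. Its \emph{looptree} is obtained by replacing each odd vertex $v$ by a loop of length $\deg(v)$ through the neighbours of $v$. Gluing a disc into each loop gives a \emph{filled looptree}. This is a triangulation with a boundary that need not be simple. The tree is its \emph{tree of components} and the discs are its \emph{irreducible components}. A finite filled looptree, possibly a single vertex, is called a \emph{bush}.

Sample a tree from $\GW$, $\GW^{(\infty)}$, $\GW^{(\infty,l)}$ or $\GW^{(\infty,r)}$, and fill its loops with independent discs of laws $\W_{\deg(v)}$. We denote the resulting laws by $\G$, $\K$, $\K^l$ and $\K^r$. Since $\W_m$ is invariant under re-rooting along the boundary, it does not matter which edge of a loop receives the root of the disc. Hulls are rooted at the corner of their origin that faces the outside of the half-plane.

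\subsection{Statement of the results}

\noindent\textbf{Necklaces.} A \emph{necklace} is a semi-infinite strip of triangles, each of which has one edge, its base, on the left or right border of the strip. It is \emph{uniform} if the sides of the bases are chosen by independent fair coin tosses. To glue two infinite filled looptrees along a necklace, we identify the left border with the right contour of the first, and the right border with the left contour of the second, starting from their origins.

\begin{Th}[{\cite[Theorem 1]{R}}]\label{th:uihpt}
Consider critical percolation on the $\UIHPT$, with boundary vertices black on $\{\ldots,-1,0\}$ and white on $\{1,2,\ldots\}$. The hulls of the clusters of $0$ and $1$ are independent with laws $\K^l$ and $\K^r$, and the map is their gluing along an independent uniform necklace.
\end{Th}

The main result is the following.

\begin{Th}[{\cite[Theorem 2]{R}}]\label{th:iic}
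There is a probability measure $\Piic$ on configurations such that, weakly for the local topology,
\[\Pb_p(\cdot\mid|\C|=\infty)\underset{p\downarrow p_c}{\Longrightarrow}\Piic\qquad\text{and}\qquad\Pb_{p_c}(\cdot\mid h(\C)\geq n)\underset{n\to\infty}{\Longrightarrow}\Piic.\]
Let $\Hc_l$, $\Hc$ and $\Hc_r$ be the hulls of the clusters of $-1$, $0$ and $1$. Under $\Piic$:
\begin{itemize}
\item Their trees of components are independent with laws $\GW^{(\infty,l)}$, $\GW^{(\infty)}$ and $\GW^{(\infty,r)}$.
\item Given these trees, the irreducible components are independent with laws $\W_{\deg(v)}$.
\item The map is the gluing of $\Hc_l$, $\Hc$ and $\Hc_r$ along two uniform necklaces, which are independent of each other and of the hulls. Its root edge joins the origins of $\Hc$ and $\Hc_r$.
\end{itemize}
\end{Th}

\begin{Rk}
The first two items say that the three hulls are independent with laws $\K^l$, $\K$ and $\K^r$. Theorem~\ref{th:uihpt}, whose idea is traced in~\cite{R} to~\cite{DMS}, is not needed for Theorem~\ref{th:iic}. We include its short proof because the two together show that the $\IIC$ is a $\UIHPT$ into which an infinite hull has been inserted.
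\end{Rk}

\section{Coding of looptrees by words}\label{sec:coding}

At $p=1/2$, a step with letter $\ell$ and either colour has weight $\frac12\pi(\ell)$, where $\pi$ is the probability measure on letters given by
\[\pi(\up):=\frac23,\qquad\pi(\db):=\frac13\,\mub(k)\,\W_{k+1}(\db)\quad\text{for $\db$ of perimeter $k+1$}.\]
We extend $\pi$ multiplicatively to words. In this section we fix a colour and the side on which its frontier lies, and we look only at the steps of that colour. Steps of the other colour do not affect this frontier. The bases of the successive steps form one border of the strip of revealed triangles.

\subsection{Finite looptrees}

The letter $\up$ has increment $+1$, and a disc of perimeter $k+1$ has increment $-k$. The \emph{levels} of a word are the partial sums of its increments, so they record the change in length of the frontier. An \emph{excursion} is a word, possibly empty, with nonnegative levels and final level $0$. A word with nonnegative levels and final level $j$ factors uniquely as
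\begin{equation}\label{eq:factor}
e_0\,\up\,e_1\,\up\cdots\up\,e_j,\qquad\text{with $e_0,\ldots,e_j$ excursions.}
\end{equation}
Indeed, the displayed letters $\up$ must be those that follow the last visits to $0,\ldots,j-1$.

\begin{Lem}\label{lem:bush}
There is a bijection between excursions and bushes with the following properties. The steps of an excursion $e$ graft the corresponding bush at the end of the frontier, their bases follow its contour, and the frontier is left as it was. Moreover, this bush has $\G$-probability $\pi(e\,\up)$.
\end{Lem}

\begin{proof}
We use induction on the length. The empty word corresponds to a single vertex. A nonempty excursion ends with a disc $\db$, say of perimeter $k+1$. By~\eqref{eq:factor} it is uniquely of the form $e_0\up e_1\cdots\up e_k\db$. Its steps draw a path of $k$ edges with the bushes of $e_0,\ldots,e_k$ grafted at its vertices. They then close the path into a loop filled with $\db$, the bushes lying outside. Every nontrivial bush arises in exactly one way like this, the loop being the last one at its root in the direction of the contour. This gives the bijection.

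Suppose that the tree of components has $i$ even and $j$ odd vertices. The word $e\,\up$ consists of $i$ letters $\up$ and of the $j$ discs $\db_v$. So
\[\pi(e\,\up)=\left(\frac23\right)^{i}\left(\frac13\right)^{j}\prod_{v\text{ odd}}\mub(\deg(v)-1)\,\W_{\deg(v)}(\db_v).\]
The even vertices have $j$ children in total, so the prefactor is the product of their $\muw$-probabilities.
\end{proof}

From now on we identify excursions with bushes, so that $\G(e)=\pi(e\,\up)$.

\subsection{Infinite looptrees}

A \emph{bead} consists of a filled loop with two distinct marked vertices, the entrance and the exit, together with the following bushes. Each of the two arcs from the entrance to the exit carries one bush at each of its vertices other than the exit. In particular the entrance carries a left bush and a right bush. Under the law $\beta$ on beads, the left and right arcs have lengths $a,b\geq1$ with probability $\frac12\mub(a+b-1)$. Given $(a,b)$, the disc has law $\W_{a+b}$, the $a+b$ bushes have law $\G$, and all are independent. This is a probability measure, because
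\begin{equation}\label{eq:mass}
\sum_{a,b\geq1}\frac12\mub(a+b-1)=\frac12\sum_{k\geq1}k\mub(k)=1.
\end{equation}

\begin{Lem}\label{lem:chain}
Chain i.i.d.\ beads of law $\beta$ by gluing the exit of each to the entrance of the next. The result has law $\K$. Deleting the left (resp.\ right) bushes gives $\K^l$ (resp.\ $\K^r$).
\end{Lem}

\begin{proof}
In Kesten's tree, an odd spine vertex has $a-1$ children to the left of the spine and $b-1$ to the right with probability $\frac12\mub(a+b-1)$. Each of them starts an independent $\GW$ tree. An even spine vertex has $i$ children to the left and $j$ to the right with probability $2\muw(i+j+1)=\muw(i)\muw(j)$. So it carries an independent $\GW$ tree on each side. This is the description of the chain of beads, and the pruning rules delete exactly the bushes of one side.
\end{proof}

A \emph{descent} of depth $a\geq1$ is a word whose final level is $-a$ and whose earlier levels are nonnegative. By~\eqref{eq:factor}, descents of depth $a$ are the words $f_0\up f_1\cdots\up f_{b-1}\db$, where $b\geq1$, the $f_i$ are excursions and $\db$ has perimeter $a+b$. By Lemma~\ref{lem:bush},
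\begin{equation}\label{eq:descent}
\pi(f_0\up f_1\cdots\up f_{b-1}\db)=\frac12\,\mub(a+b-1)\,\W_{a+b}(\db)\prod_{i=0}^{b-1}\G(f_i).
\end{equation}
The steps of a descent draw a bead with bushes on one side only. Its entrance and exit are the ends of the frontier before and after these steps. One arc is made of the $a$ edges removed from the original frontier. The other arc has $b$ edges, faces the strip, and carries $f_0,\ldots,f_{b-1}$.

\begin{Lem}\label{lem:iid}
Suppose that the frontier is infinite and that the letters are i.i.d.\ with law $\pi$. If the frontier lies to the left (resp.\ right) of the peeled edge, the steps draw a filled looptree of law $\K^l$ (resp.\ $\K^r$), and their bases follow its right (resp.\ left) contour. Almost surely, each of its vertices is eventually swallowed.
\end{Lem}

\begin{proof}
By~\eqref{eq:descent}, the restriction of $\pi$ to descents is the law of a $\beta$-bead stripped of its bushes on one side. In particular it has mass one. No descent is a proper prefix of another, so the infinite word is a.s.\ a concatenation of i.i.d.\ descents. Lemma~\ref{lem:chain} gives the law of what they draw. After $j$ descents, all vertices of the first $j$ beads except the last exit are swallowed.
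\end{proof}

\section{Decomposition of the $\UIHPT$}

\begin{Lem}\label{lem:hull}
Glue two or three infinite filled looptrees along necklaces. Suppose that each underlying looptree is monochromatic and that neighbouring ones have opposite colours. Then each filled looptree is the hull of the cluster of its origin.
\end{Lem}

\begin{proof}
A looptree is connected, and every edge leaving a filled looptree is a bichromatic edge of a necklace. So the cluster contains the looptree and is contained in the filled looptree. The remaining vertices of the filled looptree lie inside loops, hence in finite components of the complement of the cluster. The other filled looptrees are infinite and connected, so they lie in infinite components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uihpt}]
Peel along the interface that starts at the root edge. No step is fatal, so the steps are i.i.d. Their colours are fair coin tosses, the black letters and the white letters form two i.i.d.\ sequences of law $\pi$, and these three sequences are independent. The revealed triangles thus form a uniform necklace. By Lemma~\ref{lem:iid}, it has independent filled looptrees of laws $\K^l$ and $\K^r$ on its two sides, and all their vertices get swallowed. Every edge at such a vertex is therefore revealed, so by connectedness the whole map is revealed. Lemma~\ref{lem:hull} identifies the hulls.
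\end{proof}

\section{The incipient infinite cluster}

\subsection{Layers}

\begin{Def}
A \emph{layer} is a finite sequence of left peeling steps followed by a finite sequence of right peeling steps, both ending with a black step, such that for some $a\geq1$:
\begin{itemize}
\item the black letters of the left part form a word $e_0\up\,e_1\up\cdots e_{a-1}\up$, where the $e_i$ are excursions;
\item the black letters of the right part form a descent of depth $a$.
\end{itemize}
There is no constraint on the white steps. The weight $w_p(\tb)$ of a layer $\tb$ is the product of the weights of its steps. It is continuous in $p$.
\end{Def}

The left part draws a black path of $a$ edges from the origin to a new vertex $x$, with the bushes $e_0,\ldots,e_{a-1}$ on its left. The right part closes this path into a loop, and swallows all of it except $x$. So none of these steps is fatal, and the black steps draw a full bead with entrance $0$ and exit $x$. Afterwards, $x$ is the only black vertex on the boundary of the unexplored map. This map is therefore a configuration with origin $x$. For example, the smallest layer consists of two triangles, one on each side of a black edge from $0$ to $x$.

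Conversely, any configuration $\m$ can be glued into the region left unexplored by $\tb$. We denote the result by $\tb*\m$. A \emph{stack} is a finite sequence $\tb=(\tb_1,\ldots,\tb_N)$ of layers. We put $\tb*\m:=\tb_1*(\cdots*(\tb_N*\m))$ and $w_p(\tb):=\prod_iw_p(\tb_i)$, and we let $|\tb|$ be the finite number of vertices that $\tb$ swallows. For a Borel set $A$ of configurations, $\tb*A$ is the event that the peeling follows the steps of $\tb$ and leaves an unexplored map in $A$. Applying the spatial Markov property at each step gives
\begin{equation}\label{eq:markov}
\Pb_p(\tb*A)=w_p(\tb)\,\Pb_p(A).
\end{equation}

The next lemma says that the layers of a configuration with a large cluster are unique.

\begin{Lem}\label{lem:unique}
Let $\tb$ and $\tb'$ be stacks with the same number of layers. If $\tb*\m=\tb'*\m'$ and $|\C|>|\tb|+|\tb'|$ in this configuration, then $\tb=\tb'$.
\end{Lem}

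\begin{proof}
Choose $v\in\C$ that is swallowed by neither stack. Call a vertex other than the origin \emph{pivotal} if it lies on every black path from the origin to $v$. Let $x$ be the exit of the bead of $\tb_1$, and let $\m_1$ be the map left unexplored by $\tb_1$.

The origin is not in $\m_1$, and a black path can enter $\m_1$ only at $x$. Hence $x$ is pivotal, and there is a black path $\gamma$ from $x$ to $v$ inside $\m_1$. Either arc of the bead, followed by $\gamma$, is a black path from the origin to $v$. The two arcs share only their endpoints. So every pivotal vertex lies in $\m_1$, and black paths from the origin reach it only through $x$. Thus $x$ is the unique pivotal vertex closest to the origin in $\C$.

This description of $x$ does not involve $\tb_1$, so $x$ is also the exit for $\tb'_1$. Each of the two parts of a layer stops at the first time its exit is an endpoint of the edge to be peeled. Hence $\tb_1=\tb_1'$. Since $v$ belongs to the cluster of the origin of $\m_1$, we can repeat the argument in $\m_1$ with the same $v$.
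\end{proof}

\subsection{The $\IIC$ probability measure}

In a layer, each black step is preceded by a maximal \emph{run} of white steps of the same part, possibly empty. A layer is specified by its bead and by one run for each black step. For a run with word $r$ of length $|r|$, set $\rho(r):=2^{-|r|-1}\pi(r)$. This is the law of a word with geometric length and i.i.d.\ letters of law $\pi$. Each step has weight $\frac12\pi(\ell)$ at $p=1/2$. The left black word has $\pi$-weight $\prod_i\G(e_i)$ by Lemma~\ref{lem:bush}, and the right one has $\pi$-weight~\eqref{eq:descent}. Therefore
\begin{equation}\label{eq:layer}
w_{1/2}(\tb)=\beta(\text{bead of }\tb)\prod_{\text{runs $r$ of }\tb}\rho(r).
\end{equation}
In particular, \emph{$w_{1/2}$ is a probability measure on layers}.

Let $\tb_1,\tb_2,\ldots$ be i.i.d.\ with this law. Start from the line $\Z$ with the White-Black-White colouring, and place each layer in the region left unexplored by the previous ones. Let $M_\infty$ be the union of all the layers. We define $\Piic$ as the law of $M_\infty$.

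\begin{Prop}\label{prop:iic}
The map $M_\infty$ is a.s.\ a configuration, and it has the decomposition stated in Theorem~\ref{th:iic}. Moreover, a.s.\ for every $R$ and all large $N$,
\begin{equation}\label{eq:ball}
\B_R\big((\tb_1,\ldots,\tb_N)*\m\big)=\B_R(M_\infty)\qquad\text{for every configuration }\m.
\end{equation}
\end{Prop}

\begin{proof}
By~\eqref{eq:layer} the beads are i.i.d.\ with law $\beta$. Given the beads, the successive left runs and the successive right runs form two independent infinite i.i.d.\ sequences of law $\rho$. This conditional law does not depend on the beads. So the following five objects are independent: the sequence of beads, the colours of the left steps, the colours of the right steps, the white letters of the left steps, and the white letters of the right steps. The colours are fair coin tosses, and the white letters are i.i.d.\ with law $\pi$.

Right steps do not change the next edge to be peeled on the left, and vice versa. Hence the left triangles of all the layers form a single necklace, and so do the right triangles. Both necklaces are uniform. Between them lies the chain of beads, whose left and right contours are the bases of the black left and right steps. It has law $\K$ by Lemma~\ref{lem:chain}. On their outer sides the white steps draw filled looptrees of laws $\K^l$ and $\K^r$, by Lemma~\ref{lem:iid}. By Lemma~\ref{lem:hull}, these three pieces are the hulls. This proves the decomposition.

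Every vertex of $M_\infty$ is eventually swallowed. This holds for the two outer hulls by Lemma~\ref{lem:iid}, and the $N$-th bead is entirely swallowed after $N+1$ layers. The edges at a swallowed vertex are finite in number and do not depend on what is glued afterwards. So $M_\infty$ is locally finite, and~\eqref{eq:ball} holds as soon as all vertices of $\B_R(M_\infty)$ are swallowed. By construction $M_\infty$ has boundary $\Z$, triangular faces and no self-loop. Finally it is one-ended: the finite sets of vertices swallowed by the first $N$ layers exhaust it, and deleting such a set leaves the connected map built from the remaining layers.
\end{proof}

\subsection{Proof of the convergence}

Call a set $A$ of configurations \emph{stable} if $\tb*A\subset A$ for every layer $\tb$, and hence for every stack.

\begin{Prop}\label{prop:conv}
Let $p_n\to1/2$, and let $A_n$ be stable events with $\Pb_{p_n}(A_n)>0$ and $\inf_{A_n}|\C|\to\infty$. Then $\Pb_{p_n}(\cdot\mid A_n)\Longrightarrow\Piic$.
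\end{Prop}

\begin{proof}
Fix $R$ and a possible value $\bb$ of $\B_R$. Let $S_N$ be the countable set of stacks $\tb$ with $N$ layers such that $\B_R(\tb*\m)=\bb$ for every $\m$. Let $F\subset S_N$ be finite. By stability, the events $\tb*A_n$, for $\tb\in F$, are contained in $A_n\cap\{\B_R=\bb\}$. By Lemma~\ref{lem:unique} they are disjoint when $n$ is large. For such $n$,~\eqref{eq:markov} gives
\[\Pb_{p_n}(\B_R=\bb\mid A_n)\geq\sum_{\tb\in F}\frac{\Pb_{p_n}(\tb*A_n)}{\Pb_{p_n}(A_n)}=\sum_{\tb\in F}w_{p_n}(\tb).\]
Let $n\to\infty$ and then $F\uparrow S_N$. The right-hand side tends to the probability that the first $N$ layers of $M_\infty$ form a stack in $S_N$. Letting $N\to\infty$ and using~\eqref{eq:ball}, we get
\[\liminf_{n\to\infty}\Pb_{p_n}(\B_R=\bb\mid A_n)\geq\Piic(\B_R=\bb).\]
Both laws of $\B_R$ are probability measures on a countable set. Their total variation distance is $\sum_\bb\big(\Piic(\B_R=\bb)-\Pb_{p_n}(\B_R=\bb\mid A_n)\big)^+$, which tends to $0$ by dominated convergence.
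\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iic}]
Proposition~\ref{prop:iic} gives the decomposition. We have $|\C|\geq h(\C)$ and $\Pb_p(h(\C)\geq n)\geq(2p/3)^n>0$. So by Proposition~\ref{prop:conv}, it is enough to check that $\{|\C|=\infty\}$ and $\{h(\C)\geq n\}$ are stable. Let $\tb$ be a layer and $\m$ a configuration.

The origin of $\tb*\m$ is joined to the origin of $\m$ by a black arc. So the cluster of $\tb*\m$ contains that of $\m$, and the first event is stable.

The left peeling of $\tb*\m$ begins with the left part of $\tb$. After it, the next edge to be peeled is the edge $(-1,0)$ of $\m$, and the inner vertices of $\m$ are inner vertices of the unexplored map. The white frontier is that of $\m$, and the black frontier is that of $\m$ extended by $a$ edges at its far end. Consequently, as long as the left peeling of $\m$ makes no fatal step, the left peeling of $\tb*\m$ makes the same steps, with a black frontier longer by $a$ edges. The height of $\tb*\m$ is thus at least that of $\m$, and the second event is stable.
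\end{proof}

\section{Other conditionings and perspectives}

Proposition~\ref{prop:conv} gives more than Theorem~\ref{th:iic}. Let $T$ be one plus the number of black steps made by the left peeling before its first fatal step. As in~\cite{AC}, let the perimeter $|\partial\Hc|$ be the number of vertices of $\C$ adjacent to an infinite component of its complement.

\begin{Cor}
Let $X$ be any of $h(\C)$, $|\C|$, $T$ and $|\partial\Hc|$. Then $\Pb_p(\cdot\mid X\geq n)\Longrightarrow\Piic$ as $p\to1/2$ and $n\to\infty$ jointly, at arbitrary relative speeds.
\end{Cor}

\begin{proof}
The proof of Theorem~\ref{th:iic} shows that adding a layer does not decrease $h(\C)$, $|\C|$ or $T$. The cluster of $\tb*\m$ meets $\m$ exactly in the cluster of $\m$, so the same is true of $|\partial\Hc|$. Hence $\{X\geq n\}$ is stable.

Next, $X\geq h(\C)$, so this event has positive probability. For the perimeter, this is because each vertex of the black frontier is adjacent to the white cluster of the left boundary. Finally $|\C|\geq X/2$. For $X=T$, this is because at least half of the black steps before a fatal step have letter $\up$, and each of these reveals a new vertex of $\C$. Proposition~\ref{prop:conv} applies.
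\end{proof}

The conditionings on large $T$ and on large perimeter were raised as questions at the end of~\cite[Section 5]{R}. The corollary settles their tail versions. It does not cover conditioning on an exact value of the perimeter. Nor does it cover the remaining question asked there, in which $\C$ is required to reach graph distance $n$ in the map: adding a layer may create shortcuts, so the stability argument does not apply.

\end{document}
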